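\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\sep{^{\mathrm{sep}}}
\newcommand\inv{^{-1}}
\newcommand\s{\sigma}
\newcommand\gal{\operatorname{Gal}}
\newcommand\cchar{\operatorname{char}}
\newcommand\barb{\operatorname{\overline{Arb}}}
\newcommand\bfe{\mathbf{e}}
\newcommand\bfg{\mathbf{g}}
\newcommand\bfh{\mathbf{h}}
\def\lprof{\langle\!\langle}
\def\rprof{\rangle\!\rangle}

\begin{document}

\title[Iterated Monodromy Groups via Elementary Moves]{Iterated Monodromy Groups of Unicritical Polynomials\\ via Elementary Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

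\begin{abstract}
Let $f(x) = ax^d + b$ be a polynomial of degree $d \geq 2$ over a field in which $d$ is invertible. Adams and Hyde found recursive generators for the geometric profinite iterated monodromy group of $f$ and proved that these generators are semirigid. We give a short proof of both results, which works by conjugating one generator by another and needs no information about the structure of the group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $f(x) = ax^d + b$ be a polynomial of degree $d \geq 2$ over a field $K$ whose characteristic does not divide $d$, and let $t$ be transcendental over $K$. Joining each iterated preimage $y$ of $t$ to $f(y)$ produces a $d$-ary tree rooted at $t$. A \emph{labeling} identifies this tree with the tree $T_d^\infty$ of finite words in the letters $1,\ldots,d$. It thereby identifies the \emph{geometric profinite iterated monodromy group}
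\[
    \gal\big(K\sep(f^{-\infty}(t))/K\sep(t)\big)
\]
with a closed group of automorphisms of $T_d^\infty$, denoted $\barb f$.

This group was determined by Pink \cite{Pink} for $d = 2$ and by Adams and Hyde \cite{AH} for all $d$. Local considerations describe each inertia generator up to conjugacy. The difficulty is that the conjugating elements for different generators are unrelated, and one has to show that this ambiguity does not affect the group. In this paper we do so by a short induction.

\subsection{Results}

Let $\s := (12\cdots d)$ and $C_d := \langle\s\rangle$. We write $W := [C_d]^\infty = C_d \ltimes W^d$ for the infinitely iterated wreath product of $C_d$, and $\rho_\ell : W \to W_\ell := [C_d]^\ell$ for truncation at level $\ell$. Double brackets denote the closed subgroup generated by a set. Our goal is a new proof of the following two theorems, which are \cite[Thm.~1.1, Thm.~1.2]{AH}.

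\begin{theorem}[Adams--Hyde]
\label{thm: presentation}
For a suitable labeling, $\barb f$ is the following subgroup of $W$.
\begin{enumerate}
    \item (Post-critically infinite, or PCI) When the orbit of $0$ is infinite, $\barb f = W$.

    \item (Periodic) When $0$ has exact period $n$, we have $\barb f = \lprof a_1,\ldots,a_n\rprof$ with
    \[
        a_1 = \s(1,\ldots,1,a_n), \qquad a_i = (1,\ldots,1,a_{i-1}) \quad (i \neq 1).
    \]

    \item (Preperiodic) When $0$ is strictly preperiodic, take $m < n$ minimal with $f^{m+1}(0) = f^{n+1}(0)$. Given any primitive $d$th root of unity $\zeta \in K\sep$, define $1 \leq \omega < d$ by $f^n(0) = \zeta^\omega f^m(0)$. Then $\barb f = \lprof b_1,\ldots,b_n\rprof$ with
    \[
        b_1 = \s, \qquad b_{m+1} = (1,\ldots,1,b_n,1,\ldots,1,b_m), \qquad b_i = (1,\ldots,1,b_{i-1}) \quad (i \neq 1, m+1),
    \]
    where $b_n$ occupies position $\omega$.
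\end{enumerate}
\end{theorem}

\begin{theorem}[Adams--Hyde]
\label{thm: semirigidity}
In the periodic and preperiodic cases, keep the labeling constructed for Theorem~\ref{thm: presentation}. For $1 \leq i \leq n$, let $c_i \in \barb f$ be any topological generator of any inertia group over $f^i(0)$. Then $\barb f = \lprof c_1,\ldots,c_n\rprof$. Moreover, given arbitrary $W$-conjugates $c_i'$ of the $c_i$, one can find $w \in W$ and $u_1,\ldots,u_n \in \barb f$ with
\[
    wc_i'w\inv = u_ic_iu_i\inv \quad (1 \leq i \leq n), \qquad w\lprof c_1',\ldots,c_n'\rprof w\inv = \barb f.
\]
\end{theorem}

We deduce both from a stronger statement which is better suited to induction. A \emph{move} on a list of group elements replaces one entry $g_i$ by $g_jg_ig_j\inv$, where $g_j$ is another entry. A move does not change the group that the list generates.

\begin{theorem}
\label{thm: intro moves}
Let $e_1,\ldots,e_n$ be either $a_1,\ldots,a_n$ or $b_1,\ldots,b_n$, and let $\ell \geq 0$. Any two lists in $W_\ell$ whose $i$th entries are conjugate to $\rho_\ell(e_i)$ for all $i$ are connected by a finite sequence of moves, inverse moves, and simultaneous conjugations.
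\end{theorem}

The inductive step requires us to lift moves through the recursions above. Most moves lift by inspection. The remaining ones are redundant, because conjugating \emph{every} entry by $g_j$ is a simultaneous conjugation (Lemma~\ref{lemma: redundant}).

\subsection{Related work}

The property in Theorem~\ref{thm: semirigidity} is called \emph{semirigidity}, and the strategy of deducing Theorem~\ref{thm: presentation} from it goes back to Pink \cite{Pink}. To prove semirigidity in the preperiodic case, Adams and Hyde first describe the level one stabilizer of $\lprof b_1,\ldots,b_n\rprof$. That description involves a branching subgroup, seven subcases, Heisenberg quotients, and one computer calculation \cite[Sec.~4]{AH}. A separate induction then shows that conjugates of the generators still generate \cite[Lem.~4.19]{AH}. Lemmas~\ref{lemma: redundant} and~\ref{lemma: lifting} below replace all of this. We retain the normalization with which their inductions begin \cite[Thm.~4.20, Thm.~4.22]{AH}; it is our Lemma~\ref{lemma: normal form}.

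To find the conjugacy classes of the inertia generators, Adams and Hyde use algebraic paths, the odometer at infinity, and characters of $W$ \cite[Sec.~3]{AH}. We read these classes off from Puiseux expansions. Like them, we use Grothendieck's theorem on generation by inertia (Theorem~\ref{thm: grothendieck}). It is our only input beyond basic Galois and valuation theory. Their subsequent results on abelianizations, Hausdorff dimensions, and constant fields are not needed here and are not reproved.

The closest precedent for our method is due to Nekrashevych \cite{Nek07}; see also \cite[Sec.~2]{Nek14}. For the critical orbit of $x^2 + \sqrt{-1}$, where $(d,m,n) = (2,1,3)$, he parametrizes triples of conjugates of the generators by binary sequences. He then shows that three moves act level-transitively on these sequences, and concludes that all of the resulting groups have isomorphic closures. Theorem~\ref{thm: intro moves} extends this mechanism to every degree and every finite critical orbit. Lifting automorphisms through a wreath recursion is also the method of Bartholdi and Nekrashevych \cite{BN} for the twisted rabbit problem. The moves themselves are the standard generators of the group of basis-conjugating automorphisms of a free group; see McCool \cite{McCool}.

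Beyond the unicritical setting, Hlushchanka, Lukina, and Wardell \cite{HLW} prove analogous results for a class of cubic polynomials. There the generator at infinity must be included if arbitrary conjugates of the generators are to generate.

\subsection{Overview}

Section~\ref{section: preliminaries} fixes notation and combines the three recursions into one operator $\Phi$. In Section~\ref{section: pimg} we show that $\barb f$ has inertia generators which are conjugate, one at a time, to the entries of the fixed point of $\Phi$. In Section~\ref{section: moves} we prove Theorem~\ref{thm: intro moves} and deduce Theorems~\ref{thm: presentation} and~\ref{thm: semirigidity}.

\section{Preliminaries}
\label{section: preliminaries}

In this section we set out our conventions for wreath products, which agree with those of \cite{AH}, and define the model groups.

\subsection{Iterated wreath products}

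The letters $1,\ldots,d$ are read modulo $d$. For any group $H$, we form $C_d \ltimes H^d$ using the first rule below, and the second follows from it:
\begin{equation}
\label{eqn: rules}
    \s^{-\nu}(g_1,\ldots,g_d)\s^{\nu} = (g_{1+\nu},\ldots,g_{d+\nu}), \qquad \big(\s(1,\ldots,1,g)\big)^d = (g,\ldots,g).
\end{equation}
Set $W_0 := 1$, $W_\ell := C_d \ltimes W_{\ell-1}^d$, and $W := \varprojlim W_\ell$. The element $\s^\nu(g_1,\ldots,g_d)$ sends a word $jv$ with first letter $j$ to the word $(j+\nu)\,g_j(v)$. Since $C_d$ is its own centralizer in $S_d$, the group $W$ consists of exactly those automorphisms of $T_d^\infty$ which commute with adding $1$ to the last letter of a nonempty word.

We write $g =_\ell h$ for $\rho_\ell(g) = \rho_\ell(h)$, and $\sim$ for conjugacy. We use two standard facts about a closed subgroup $H \subseteq W$. First, $H$ is determined by the groups $\rho_\ell(H)$. Second, if $g,h \in W$ and for every $\ell$ some $u \in H$ satisfies $ugu\inv =_\ell h$, then by compactness some $u \in H$ satisfies $ugu\inv = h$.

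\subsection{Recursions and model groups}

Let $p_i := f^i(0)$. Put $I := \{1,\ldots,n\}$ in the periodic and preperiodic cases. In the PCI case put $n := \infty$ and $I := \{1,2,\ldots\}$. The points $p_i$ with $i \in I$ are distinct, and they form a set $P$ with $f(P) \subseteq P$. The only preimage of $p_1 = b$ is $0$, which lies in $P$ only in the periodic case, where $0 = p_n$. In particular $m \geq 1$ in the preperiodic case. For $i > 1$, the only preimage of $p_i$ in $P$ is $p_{i-1}$, except that in the preperiodic case $p_{m+1}$ has the second preimage $p_n = \zeta^\omega p_m$.

\begin{definition}
\label{def: Phi}
A \emph{list} in a group $H$ is a family $\bfg = (g_i)_{i \in I}$ of elements of $H$. To it we attach the list $\Phi(\bfg)$ in $C_d \ltimes H^d$ with entries
\[
    \Phi(\bfg)_i :=
    \begin{cases}
        \s(1,\ldots,1,g_n) & \text{if $i = 1$, in the periodic case,}\\
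        \s & \text{if $i = 1$, in the other two cases,}\\
        (1,\ldots,1,g_n,1,\ldots,1,g_m) & \text{if $i = m+1$, in the preperiodic case,}\\
        (1,\ldots,1,g_{i-1}) & \text{otherwise.}
    \end{cases}
\]
In the third line $g_n$ occupies position $\omega$.
\end{definition}

Note that \emph{each $g_j$ occurs exactly once in $\Phi(\bfg)$}.

Iterating $\Phi$ from the trivial list in $W_0$ gives compatible lists in the groups $W_\ell$. Their limit is the unique list $\bfe$ in $W$ with $\Phi(\bfe) = \bfe$, and
\begin{equation}
\label{eqn: fixed}
    \rho_\ell(\bfe) = \Phi(\rho_{\ell-1}(\bfe)).
\end{equation}
The \emph{model group} is $E := \lprof e_i : i \in I\rprof$, and we write $E_\ell := \rho_\ell(E)$. In the periodic case $e_i = a_i$, and in the preperiodic case $e_i = b_i$. In the PCI case $e_i =_\ell 1$ for $i > \ell$. Moreover, $E_\ell$ then contains $\s$ and $1 \times \cdots \times 1 \times E_{\ell-1}$, so $E_\ell = W_\ell$ by induction. Thus in all three cases Theorem~\ref{thm: presentation} asserts that $\barb f = E$ for some labeling.

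\section{Inertia in iterated preimage extensions}
\label{section: pimg}

In this section we embed the iterated monodromy group in $W$ and compute its inertia generators up to conjugacy. Let $k$ be an algebraic closure of $K\sep$, and let $\zeta \in K\sep$ be a primitive $d$th root of unity (the given one in the preperiodic case). Put
\[
    L := k(f^{-\infty}(t)), \qquad G := \gal(L/k(t)).
\]
The extension $k(t)/K\sep(t)$ is purely inseparable, so passing from $K\sep$ to $k$ changes neither the Galois group nor its action on the tree.

\subsection{Cyclic labelings}

For $x$ transcendental over $k$, let $T(x)$ be the tree of iterated preimages of $x$. The children of a vertex $z$ are the $d$th roots of $(z-b)/a$, so multiplication by $\zeta$ permutes them cyclically.

\begin{definition}
A labeling of $T(x)$ is \emph{cyclic} if multiplying any vertex other than the root by $\zeta$ adds $1$ to the last letter of its label.
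\end{definition}

We obtain a cyclic labeling by choosing, for each vertex, which of its children has last letter $1$. A $k$-embedding of fields sending $x$ to $x'$ commutes with $f$ and with multiplication by $\zeta$. In cyclic labelings, the induced map $T(x) \to T(x')$ is therefore given by an element of $W$. We fix a cyclic labeling of $T(t)$ and so regard $G = \barb f$ as a closed subgroup of $W$.

\subsection{Inertia generators}

Consider the field of Puiseux series
\[
    F := \bigcup_{r \geq 0} k(\!(s_r)\!), \qquad s_{r+1}^d = s_r,
\]
and let $U_r := s_rk[[s_r]]^\times$ be the set of uniformizers of $k(\!(s_r)\!)$. By Hensel's lemma every unit of $k[[s_r]]$ is a $d$th power. Hence so is every element of $F$, and $T(x) \subseteq F$ for all $x \in F \setminus k$.

Choose primitive $d^r$th roots of unity $\xi_r$ with $\xi_1 = \zeta$ and $\xi_{r+1}^d = \xi_r$. The substitutions $s_r \mapsto \xi_rs_r$ define a topological generator $\gamma$ of $\gal(F/k(\!(s_0)\!))$. Its power $\gamma_r := \gamma^{d^r}$ fixes $k(\!(s_r)\!)$ and sends $s_{r+1}$ to $\zeta s_{r+1}$.

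For $p \in k$, define $e(p) := e_i$ if $p = p_i$ with $i \in I$, and $e(p) := 1$ if $p \notin P$.

\begin{lemma}
\label{lemma: local}
Let $\ell, r \geq 0$, let $p \in k$, and let $x \in p + U_r$. Then $T(x)$ has a cyclic labeling in which $\gamma_r =_\ell e(p)$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, for all $r$, $p$, and $x$ at once. There is nothing to prove for $\ell = 0$, so let $\ell \geq 1$.

First suppose that $p \neq p_1$. Choose $q \in f\inv(p)$, taking $q = p_{i-1}$ if $p = p_i$. Then $q \neq 0$, and $(x-b)/a \in q^d + U_r$ has a $d$th root $y \in q + U_r$. The children $\zeta^jy \in \zeta^jq + U_r$ of $x$ are fixed by $\gamma_r$. Give $\zeta^jy$ the label $j$, and label $T(\zeta^jy)$ by the inductive hypothesis. Then
\[
    \gamma_r =_\ell \big(e(\zeta q), e(\zeta^2q), \ldots, e(\zeta^dq)\big).
\]
If $p \notin P$, then all components are trivial. If $p = p_i$, then the last component is $e_{i-1}$ and the others are trivial, except for $e(\zeta^\omega p_m) = e_n$ in position $\omega$ when $i = m+1$ in the preperiodic case. Thus the right hand side is $e(p)$.

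Next suppose that $p = p_1 = b$. Then $(x-b)/a \in U_r$ has a $d$th root $y \in s_{r+1}k[[s_r]]^\times \subseteq U_{r+1}$, and $\gamma_r(y) = \zeta y$. The inductive hypothesis gives a cyclic labeling of $T(y)$ in which $\gamma_r^d = \gamma_{r+1} =_{\ell-1} e(0)$. If $z \in T(y)$ has label $v$, give $\gamma_r^{j-1}(z)$ the label $jv$ for $1 \leq j \leq d$. This is a cyclic labeling of $T(x)$. In it, $\gamma_r$ sends $jv$ to $(j+1)v$ for $j < d$, and sends $dv$ to $1\,\gamma_{r+1}(v)$. Hence
\[
    \gamma_r =_\ell \s(1,\ldots,1,e(0)) = e_1. \qedhere
\]
\end{proof}

To pass from local to global we use the following consequence of Grothendieck's presentation of the fundamental group of the punctured line; see \cite[Exp.~XIII, Cor.~2.12]{SGA} or \cite[Thm.~4.9.1]{Szamuely}. The generator at $\infty$ may be omitted because the product of all the generators is $1$.

\begin{theorem}[Grothendieck]
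\label{thm: grothendieck}
Let $k$ be algebraically closed, and let $M/k(t)$ be a finite Galois extension whose degree is not divisible by $\cchar k$. Then one can choose one inertia group over each branch point other than $\infty$ so that the chosen groups generate $\gal(M/k(t))$.
\end{theorem}

\begin{proposition}
\label{prop: inertia}
The group $G$ has the following properties.
\begin{enumerate}
    \item Every inertia group over a point $p \in k$ has a topological generator which is conjugate to $e(p)$ in $W$.
    \item For each $\ell \geq 0$, the group $\rho_\ell(G)$ is generated by a list $\bfg$ with $g_i \sim \rho_\ell(e_i)$ in $W_\ell$ for all $i \in I$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The map $t \mapsto p + s_0$ identifies the completion of $k(t)$ at $p$ with $k(\!(s_0)\!)$. Since $T(p+s_0) \subseteq F$, this map extends to a $k$-embedding $\iota : L \to F$. Then $c := \iota\inv\gamma\iota$ topologically generates a decomposition group over $p$, which is an inertia group because $k$ is algebraically closed. In cyclic labelings $\iota$ is given by an element of $W$, so Lemma~\ref{lemma: local} shows that $\rho_\ell(c) \sim \rho_\ell(e(p))$ in $W_\ell$ for every $\ell$. Hence $c \sim e(p)$ in $W$. The other inertia groups over $p$ are $G$-conjugates of this one.

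(2) The group $\rho_\ell(G) = \gal(k(f^{-\ell}(t))/k(t))$ has order dividing $|W_\ell|$, which is a power of $d$. Its inertia groups are the images of those of $G$, so by (1) all branch points in $k$ lie in $P$. By Theorem~\ref{thm: grothendieck} it is generated by one inertia group over each $p_i$, and (1) supplies the generators $g_i$ of these groups.
\end{proof}

\section{Moves and semirigidity}
\label{section: moves}

In this section we show that lists with the same conjugacy classes as $\bfe$ are connected by moves at every finite level. We then combine this with Proposition~\ref{prop: inertia} to identify $G$ with the model group.

\subsection{Lifting moves}

Let $H$ be an arbitrary group.

\begin{definition}
For distinct $i,j \in I$, the \emph{move} $M_{ij}$ acts on a list $\bfg$ in $H$ by replacing $g_i$ with $g_jg_ig_j\inv$ and keeping the other entries. Let $\approx$ be the equivalence relation on lists generated by the moves and by the \emph{simultaneous conjugations} $(g_i) \mapsto (wg_iw\inv)$ with $w \in H$.
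\end{definition}

Composing moves and their inverses, we see that conjugating one entry by any word in the \emph{other} entries gives an equivalent list.

We want to show that $\Phi$ respects $\approx$. A few moves have no evident lift. We call $M_{ij}$ \emph{exceptional} if $i = n$ in the periodic case, or if $\{i,j\} = \{m,n\}$ in the preperiodic case. In the PCI case no move is exceptional.

\begin{lemma}
\label{lemma: redundant}
The relation $\approx$ is generated by the simultaneous conjugations and the moves which are not exceptional.
\end{lemma}

\begin{proof}
Let $M_{ij}$ be exceptional. Then $I$ is finite, and none of the moves $M_{i'j}$ with $i' \neq i,j$ is exceptional. Applying each of them once to $M_{ij}(\bfg)$ gives the simultaneous conjugate of $\bfg$ by $g_j$.
\end{proof}

\begin{lemma}
\label{lemma: lifting}
If $\bfg \approx \bfg'$ in $H$, then $\Phi(\bfg) \approx \Phi(\bfg')$ in $C_d \ltimes H^d$.
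\end{lemma}

\begin{proof}
Let $\bfh := \Phi(\bfg)$. Conjugating $\bfg$ simultaneously by $w$ conjugates $\bfh$ simultaneously by $(w,\ldots,w)$, since this element commutes with $\s$. By Lemma~\ref{lemma: redundant} it remains to treat $\bfg' = M_{ij}(\bfg)$ with $M_{ij}$ not exceptional. Choose an entry $h$ of $\bfh$ and a word $u$ in the other entries as follows.
\begin{center}
\vspace{.5em}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|c|c|}
\hline
Case & Move & $h$ & $u$ \\
\hline
Any & $i,j < n$ & $h_{i+1}$ & $h_{j+1}$ \\
\hline
Periodic & $j = n$ & $h_{i+1}$ & $h_1^d$ \\
\hline
Preperiodic & $j = n$, $i \neq m$ & $h_{i+1}$ & $h_1^{-\omega}h_{m+1}h_1^{\omega}$ \\
\hline
Preperiodic & $i = n$, $j \neq m$ & $h_{m+1}$ & $h_1^{\omega}h_{j+1}h_1^{-\omega}$ \\
\hline
\end{tabular}
\vspace{.5em}
\end{center}
Both $h$ and $u$ lie in $H^d$. The unique occurrence of $g_i$ in $\Phi(\bfg)$ is a component of $h$. It is in position $d$ in the first three rows and in position $\omega$ in the last. By \eqref{eqn: rules}, the component of $u$ in that position is $g_j$, and in every other position at least one of $h$ and $u$ is trivial. Hence replacing $h$ by $uhu\inv$ changes $g_i$ to $g_jg_ig_j\inv$ and changes nothing else. The result is $\Phi(\bfg')$.
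\end{proof}

\begin{lemma}
\label{lemma: normal form}
Let $\bfg$ be a list in $H$ with finitely many nontrivial entries, and let $\bfh$ be a list with $h_i \sim \Phi(\bfg)_i$ in $C_d \ltimes H^d$ for all $i$. Then $\bfh \approx \Phi(\bfg')$ for some list $\bfg'$ with $g_i' \sim g_i$ in $H$ for all $i$.
\end{lemma}

\begin{proof}
After a simultaneous conjugation we have $h_1 = \Phi(\bfg)_1$. This element maps to the generator $\s$ of $C_d$, so every element of $C_d \ltimes H^d$ has the form $h_1^\nu v$ with $v \in H^d$. Conjugating the finitely many nontrivial $h_i$ with $i > 1$ by suitable powers of $h_1$, we may therefore assume that
\[
    h_i = v_i\,\Phi(\bfg)_i\,v_i\inv \quad \text{with } v_i \in H^d
\]
for all $i > 1$. Conjugation by $v_i$ replaces each component of $\Phi(\bfg)_i \in H^d$ by an $H$-conjugate. Since each $g_j$ occurs exactly once in $\Phi(\bfg)$, the list $\bfh$ now equals $\Phi(\bfg')$ with $g_j' \sim g_j$ for all $j$.
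\end{proof}

The next proposition is Theorem~\ref{thm: intro moves}, extended to include the PCI case.

\begin{proposition}
\label{prop: moves}
If $\bfh$ is a list with $h_i \sim \rho_\ell(e_i)$ in $W_\ell$ for all $i$, then $\bfh \approx \rho_\ell(\bfe)$.
\end{proposition}

\begin{proof}
This is trivial for $\ell = 0$, so let $\ell \geq 1$. By \eqref{eqn: fixed} and Lemma~\ref{lemma: normal form}, we have $\bfh \approx \Phi(\bfg')$ with $g_i' \sim \rho_{\ell-1}(e_i)$ in $W_{\ell-1}$. By induction $\bfg' \approx \rho_{\ell-1}(\bfe)$, and Lemma~\ref{lemma: lifting} gives
\[
    \bfh \approx \Phi(\bfg') \approx \Phi(\rho_{\ell-1}(\bfe)) = \rho_\ell(\bfe). \qedhere
\]
\end{proof}

\subsection{Semirigidity}

\begin{corollary}
\label{cor: model}
The model group has the following properties.
\begin{enumerate}
    \item If $g_i \sim \rho_\ell(e_i)$ in $W_\ell$ for all $i \in I$, then there is a $w \in W_\ell$ such that the elements $wg_iw\inv$ generate $E_\ell$ and $wg_iw\inv \sim \rho_\ell(e_i)$ in $E_\ell$ for all $i$.
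    \item If $g_i \sim e_i$ in $W$ for all $i \in I$, then there is a $w \in W$ such that the elements $wg_iw\inv$ topologically generate $E$ and $wg_iw\inv \sim e_i$ in $E$ for all $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A move changes neither the subgroup generated by a list nor the conjugacy class of any entry within that subgroup. Hence the existence of $w$ depends only on the $\approx$-class of $\bfg$. By Proposition~\ref{prop: moves} this class contains $\rho_\ell(\bfe)$, for which $w = 1$ works.

(2) Let $X_\ell$ be the set of $w \in W$ such that $\rho_\ell(w)$ satisfies the conclusion of (1) for the list $\rho_\ell(\bfg)$. The sets $X_\ell$ are nonempty, closed, and decreasing, so they have a common element $w$. For this $w$ both assertions hold at every finite level, and therefore in $W$.
\end{proof}

We now return to the Galois group $G$.

\begin{lemma}
\label{lemma: generation}
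If $c_i \in G$ and $c_i \sim e_i$ in $W$ for all $i \in I$, then $G = \lprof c_i : i \in I\rprof$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop: inertia}(2) and Corollary~\ref{cor: model}(1), the group $\rho_\ell(G)$ has order $|E_\ell|$. By Corollary~\ref{cor: model}(1) again, so does its subgroup generated by the $\rho_\ell(c_i)$. Hence the two groups coincide for every $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: presentation}]
Proposition~\ref{prop: inertia}(1) provides elements $c_i \in G$ with $c_i \sim e_i$ in $W$. They topologically generate $G$ by Lemma~\ref{lemma: generation}, so Corollary~\ref{cor: model}(2) gives a $w \in W$ with $wGw\inv = E$. Replacing every label $v$ by $w(v)$ yields a labeling, again cyclic, for which $\barb f = E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: semirigidity}]
The argument applies to any cyclic labeling. Two topological generators of a procyclic group differ by an exponent in $\widehat\ZZ^\times$, so Proposition~\ref{prop: inertia}(1) gives $\varepsilon_i \in \widehat\ZZ^\times$ with $c_i^{\varepsilon_i} \sim e_i$ in $W$. The map $g \mapsto g^{\varepsilon_i}$ is a bijection of $W$ which commutes with conjugation and preserves $\lprof g\rprof$. Replacing $c_i$ and $c_i'$ by their $\varepsilon_i$th powers, we may therefore assume that $c_i' \sim c_i \sim e_i$ in $W$.

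Lemma~\ref{lemma: generation} now shows that $G = \lprof c_1,\ldots,c_n\rprof$. Applying Corollary~\ref{cor: model}(2) to both lists gives $w_1, w_2 \in W$ such that
\[
    w_1Gw_1\inv = E = w_2\lprof c_1',\ldots,c_n'\rprof w_2\inv
    \qquad\text{and}\qquad
    w_1c_iw_1\inv \sim e_i \sim w_2c_i'w_2\inv \text{ in $E$.}
\]
Thus $w := w_1\inv w_2$ conjugates $\lprof c_1',\ldots,c_n'\rprof$ onto $G$, and $wc_i'w\inv \sim c_i$ in $G$ for each $i$.
\end{proof}

\end{document}
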